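\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CCone}{\mathrm{D_{cc}^{\rightarrow}}}
\newcommand{\NADTP}{\mathrm{NADT^{\oplus}}}
\newcommand{\F}{\mathbb{F}}

\title{One-Way Communication Complexity of XOR Functions\\ with Few Undefined Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A partial Boolean function $f$ on $n$ bits gives rise to the XOR function $F(x,y)=f(x\oplus y)$. When $f$ is total, the one-way communication complexity $\CCone(F)$ coincides with the non-adaptive parity decision tree complexity $\NADTP(f)$. Podolskii and Sluch (2024) proved that the two measures still coincide if the number of undefined inputs is below a bound of order $2^{n-t}/\sqrt{n-t}$, where $t=\CCone(F)$. Their proof rests on the vertex isoperimetric inequality for the Boolean cube.

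We give a proof of this theorem that takes a few lines and uses only counting and basic linear algebra. It applies whenever there are fewer than $2^{n-t-1}$ undefined inputs, which improves the bound by a factor of order $\sqrt{n-t}$. For all $4\leq t\leq n-3$ the new bound is within a factor of $7$ of the best possible one.

The idea is to fix the most frequent message of Alice and to regard Bob's answer as a total function of his own input. This function turns out to have at least $2^{n-t}$ periods, so it depends on at most $t$ parities.
\end{abstract}

\section{Introduction}

In a one-way communication protocol Alice holds $x\in\{0,1\}^n$, Bob holds $y\in\{0,1\}^n$, and Bob must announce $F(x,y)$ after reading a single message from Alice. The number of bits that this message needs is denoted by $\CCone(F)$. We consider XOR functions, that is, functions of the form $F(x,y)=f(x\oplus y)$.

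A natural strategy for such a function is to send parities. If $f(z)$ is determined by $p$ fixed parities of $z$, then the same $p$ parities of $x$ tell Bob all he needs. The least such $p$ is the non-adaptive parity decision tree complexity $\NADTP(f)$. Montanaro and Osborne~\cite{MO09} showed that this strategy is optimal for total $f$. They state the result in terms of Fourier dimension, a measure studied by Gopalan et al.~\cite{GOSSW11}. For two-way protocols and adaptive parity decision trees, Hatami et al.~\cite{HHL18} obtained a polynomial relation, again for total $f$.

The case of partial $f$ was taken up by Podolskii and Sluch~\cite{PS24}. They found that $\NADTP(f)$ can be exponentially larger than $\CCone(F)$. Their main theorem says that a gap requires many undefined inputs: if $\CCone(F)=t$ and $f$ has fewer than
\begin{equation}\label{eq:old-bound}
\binom{n-t+1}{\left\lfloor\frac{n-t}{2}\right\rfloor-1}
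\end{equation}
undefined inputs, then $\NADTP(f)=t$. This quantity grows as $2^{n-t}/\sqrt{n-t}$. For $t=2$ they raise the bound to $2^{n-3}$ by a separate argument.

The proof in~\cite{PS24} is the only one we are aware of in the literature. It associates a graph with the protocol and shows that deleting the undefined inputs cannot break a component of this graph into pieces. Small pieces are excluded by a degree bound. Large pieces are excluded by Harper's theorem, together with a series of lemmas comparing vertex boundaries in cubes of different dimensions. The argument for $t=2$ relies on a sumset inequality and on Fourier analysis.

\paragraph*{Our results.}
We give a short self-contained proof that $\NADTP(f)=t$ whenever $\CCone(F)=t$ and $f$ has fewer than $2^{n-t-1}$ undefined inputs (Theorem~\ref{thm:main}). The quantity~\eqref{eq:old-bound} never exceeds $2^{n-t-1}$, so the main theorem of~\cite{PS24} follows for all $n$ and $t$ (Corollary~\ref{cor:ps}). Substituting $t=2$ gives exactly their bound for that case.

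We also check that the simple argument loses only a constant factor. For all $4\leq t\leq n-3$, a padded version of an example from~\cite{PS24} has $7\cdot 2^{n-t-1}$ undefined inputs and satisfies $\CCone(F)=t<\NADTP(f)$ (Theorem~\ref{thm:separation}). We leave the exact constant open.

The simplification comes from studying Bob's answer instead of $f$. If a partial function is invariant under two shifts, it need not be invariant under their XOR, because the intermediate point may be undefined. This is why the proof in~\cite{PS24} has to find paths around the undefined inputs. Bob's answer to a fixed message is a total function, so the shifts preserving it automatically form a subspace. Thus we may test one shift at a time, and one auxiliary input of Alice is enough for the test.

Several ingredients come from earlier work. The subspace of periods is how Montanaro and Osborne~\cite{MO09} treat total functions. Podolskii and Sluch~\cite{PS24} use the most frequent message in their degree bound, and they observe that $f$, where defined, is invariant under the XOR of two inputs with the same message. Choosing an auxiliary point outside two small bad sets is familiar from the self-correction argument of Blum, Luby and Rubinfeld~\cite{BLR93}. We note that one could also shorten the proof in~\cite{PS24} by replacing Harper's theorem with the connectivity bound for vertex-transitive graphs of Mader~\cite{Mader70} and Watkins~\cite{Watkins70}. This would give a bound of order $2^{n-t}$ too, but the main work would be left to the cited theorem. Our proof needs no result on connectivity.

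Section~\ref{sec:preliminaries} fixes the notation. Section~\ref{sec:equality} contains the whole proof of the main theorem. Section~\ref{sec:separation}, on which that proof does not depend, presents the example.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Boolean cube}

We identify $\{0,1\}^n$ with $\F_2^n$, write $\oplus$ for addition, and let $\langle s,z\rangle=\bigoplus_i s_iz_i$. The weight $|z|$ is the number of ones in $z$.

A vector $\Delta$ is a \emph{period} of a total function $g$ on $\{0,1\}^n$ if $g(y\oplus\Delta)=g(y)$ for all $y$. The zero vector is a period, and the XOR of two periods is a period. Hence the periods of $g$ form a linear subspace.

\subsection{Communication Complexity and Decision Trees}

We use the definitions of~\cite{PS24}. Let $f\colon\{0,1\}^n\to\{0,1,\perp\}$ be a partial function, let $U=f^{-1}(\perp)$ be its set of undefined inputs, and let $F(x,y)=f(x\oplus y)$.

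A $t$-bit one-way protocol for $F$ is a pair of total functions $h\colon\{0,1\}^n\to\{0,1\}^t$ (Alice's message) and $\varphi\colon\{0,1\}^t\times\{0,1\}^n\to\{0,1\}$ (Bob's answer) such that
\begin{equation}
\varphi(h(x),y)=f(x\oplus y)\qquad\text{whenever } x\oplus y\notin U.
\end{equation}
The least $t$ for which such a pair exists is $\CCone(F)$.

A non-adaptive parity decision tree for $f$ with $p$ queries consists of vectors $s_1,\ldots,s_p\in\{0,1\}^n$ and a function $l\colon\{0,1\}^p\to\{0,1\}$ such that
\begin{equation}
l(\langle s_1,z\rangle,\ldots,\langle s_p,z\rangle)=f(z)\qquad\text{whenever } z\notin U.
\end{equation}
The least $p$ for which such a tree exists is $\NADTP(f)$. One inequality between the two measures is standard.

\begin{lemma}\label{lem:easy}
Every partial function $f$ satisfies $\CCone(F)\leq\NADTP(f)$.
\end{lemma}

\begin{proof}
Given a tree, Alice sends the bits $\langle s_i,x\rangle$. Bob adds $\langle s_i,y\rangle$ to the $i$th bit, which gives him $\langle s_i,x\oplus y\rangle$, and applies $l$.
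\end{proof}

\section{Equality between $\CCone(F)$ and $\NADTP(f)$}
\label{sec:equality}

This section establishes the reverse inequality for functions with few undefined inputs.

\begin{theorem}\label{thm:main}
Let $f\colon\{0,1\}^n\to\{0,1,\perp\}$ and $t=\CCone(F)$. If $f$ has fewer than $2^{n-t-1}$ undefined inputs, then $\NADTP(f)=t$.
\end{theorem}

The plan is to fix one message of Alice and to show that the XOR of any two inputs producing it is a period of Bob's answer.

\begin{proof}
Let $(h,\varphi)$ be a $t$-bit protocol for $F$. Choose a message $a$ for which the set $H=h^{-1}(a)$ is largest, so that $|H|\geq 2^{n-t}>2|U|$. The total function $g(y)=\varphi(a,y)$ satisfies
\begin{equation}\label{eq:correct}
g(y)=f(x\oplus y)\qquad\text{whenever } x\in H \text{ and } x\oplus y\notin U.
\end{equation}

Fix $u\in H$, and consider any $v\in H$ and $z\in\{0,1\}^n$. At most $2|U|$ vectors $w$ satisfy $z\oplus u\oplus w\in U$ or $z\oplus v\oplus w\in U$, so some $w\in H$ satisfies neither. Applying~\eqref{eq:correct} with $x=w,u,v,w$ in turn, we get
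\begin{equation}
g(z\oplus u)=f(z\oplus u\oplus w)=g(z\oplus w)=f(z\oplus v\oplus w)=g(z\oplus v).
\end{equation}
Since $z$ is arbitrary, $u\oplus v$ is a period of $g$ for every $v\in H$.

Thus the subspace $L$ of periods of $g$ has at least $|H|\geq 2^{n-t}$ elements, and so it is the common kernel of at most $t$ parities. The values of these parities on an input $z$ determine the coset $z\oplus L$, and therefore they determine $g(z\oplus u)$. By~\eqref{eq:correct}, $g(z\oplus u)=f(z)$ for all $z\notin U$. Hence $\NADTP(f)\leq t$, and Lemma~\ref{lem:easy} gives equality.
\end{proof}

To recover the theorem in its original form we only have to compare the two bounds.

\begin{corollary}[Podolskii and Sluch~\cite{PS24}]\label{cor:ps}
If $\CCone(F)=t$ and $f$ has fewer than $\binom{n-t+1}{\lfloor (n-t)/2\rfloor-1}$ undefined inputs, then $\NADTP(f)=t$.
\end{corollary}

\begin{proof}
Let $m=n-t$ and $j=\lfloor m/2\rfloor-1$. As usual, a binomial coefficient with negative lower index is zero. By Pascal's rule and the symmetry of binomial coefficients,
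\begin{equation}
\binom{m+1}{j}=\binom{m}{j-1}+\binom{m}{j}\leq\sum_{i<m/2}\binom{m}{i}\leq 2^{m-1}.
\end{equation}
So Theorem~\ref{thm:main} applies.
\end{proof}

\section{Separation between $\CCone(F)$ and $\NADTP(f)$}
\label{sec:separation}

We now show that the bound in Theorem~\ref{thm:main} has the right order of magnitude. We start from the $7$-bit case of the covering code example in~\cite{PS24}, with the input bits negated. We pad it with one block of variables that Alice must send in full and one block that is irrelevant.

The only fact about codes we need is that $\{0,1\}^7$ can be partitioned into $16$ Hamming balls of radius $1$. Their centers form the Hamming code, that is, the kernel of the $3\times 7$ matrix whose columns are the non-zero vectors of $\F_2^3$.

\begin{definition}
For $4\leq t\leq n-3$, split $z\in\{0,1\}^n$ into blocks $z',z'',z'''$ of lengths $7$, $t-4$ and $n-t-3$, and let
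\begin{equation}
f_{n,t}(z)=\begin{cases}
1 & \text{if } z'=0 \text{ and } z''=0,\\
\perp & \text{if } |z'|\in\{1,2\} \text{ and } z''=0,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Let $F_{n,t}(x,y)=f_{n,t}(x\oplus y)$.
\end{definition}

\begin{theorem}\label{thm:separation}
The function $f_{n,t}$ has $7\cdot 2^{n-t-1}$ undefined inputs, and $\CCone(F_{n,t})=t<\NADTP(f_{n,t})$.
\end{theorem}

\begin{proof}
There are $(7+21)\cdot 2^{n-t-3}=7\cdot 2^{n-t-1}$ undefined inputs.

For the upper bound on communication, Alice sends $x''$ and the index of the ball containing $x'$, which takes $t$ bits. Bob answers $1$ exactly when $y''=x''$ and $y'$ lies in that ball. If $f_{n,t}(x\oplus y)=1$, both conditions hold. If both conditions hold, then $x''\oplus y''=0$ and $|x'\oplus y'|\leq 2$, so $f_{n,t}(x\oplus y)\neq 0$. Thus the protocol is correct.

For the two lower bounds, let $W$ be the $(t+3)$-dimensional subspace given by $z'''=0$, and let $Z=\{z\in W\mid f_{n,t}(z)\neq 0\}$. The set $Z$ consists of the vectors of weight at most $2$ supported on the first block.

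Suppose that a non-adaptive tree computes $f_{n,t}$ with at most $t$ queries. All its queries vanish on some $3$-dimensional subspace $L\subseteq W$. The tree outputs $f_{n,t}(0)=1$ everywhere on $L$, so $L\subseteq Z$. But the XOR of the three vectors in a reduced echelon basis of $L$ has weight at least $3$, a contradiction. Hence $\NADTP(f_{n,t})>t$.

Finally, let $(h,\varphi)$ be any protocol for $F_{n,t}$. If $x,y\in W$ and $h(x)=h(y)$, then $\varphi(h(x),y)=\varphi(h(y),y)=1$, so $x\oplus y\in Z$. Take a non-empty set of inputs in $W$ with a common message and shift it by one of its elements. The resulting set contains $0$, and all its pairwise XORs lie in $Z$. Besides $0$, it can therefore contain only vectors of weight $1$ or $2$ supported on the first block. At most $7$ of them have weight $1$. The supports of those of weight $2$ intersect pairwise, so they form a star or a triangle on $7$ points, and there are at most $6$ of them. Thus each message is sent on at most $14$ inputs in $W$. The protocol uses at least $2^{t+3}/14>2^{t-1}$ messages, and so $\CCone(F_{n,t})\geq t$.
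\end{proof}

\begin{thebibliography}{9}

\bibitem{BLR93}
Manuel Blum, Michael Luby, and Ronitt Rubinfeld.
Self-testing/correcting with applications to numerical problems.
\emph{J. Comput. Syst. Sci.}, 47(3):549--595, 1993.

\bibitem{GOSSW11}
Parikshit Gopalan, Ryan O'Donnell, Rocco A. Servedio, Amir Shpilka, and Karl Wimmer.
Testing Fourier dimensionality and sparsity.
\emph{SIAM J. Comput.}, 40(4):1075--1100, 2011.

\bibitem{HHL18}
Hamed Hatami, Kaave Hosseini, and Shachar Lovett.
Structure of protocols for XOR functions.
\emph{SIAM J. Comput.}, 47(1):208--217, 2018.

\bibitem{Mader70}
Wolfgang Mader.
\"Uber den Zusammenhang symmetrischer Graphen.
\emph{Arch. Math.}, 21:331--336, 1970.

\bibitem{MO09}
Ashley Montanaro and Tobias J. Osborne.
On the communication complexity of XOR functions.
arXiv:0909.3392, 2009.

\bibitem{PS24}
Vladimir V. Podolskii and Dmitrii Sluch.
One-way communication complexity of partial XOR functions.
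In \emph{51st International Colloquium on Automata, Languages, and Programming (ICALP 2024)}, volume 297 of \emph{LIPIcs}, pages 116:1--116:16, 2024. arXiv:2310.20606.

\bibitem{Watkins70}
Mark E. Watkins.
Connectivity of transitive graphs.
\emph{J. Combin. Theory}, 8:23--29, 1970.

\end{thebibliography}

\end{document}
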